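# Recognizing Lattices Faster than Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether the reachability order of a directed acyclic graph on $n$ vertices is a lattice and, if it is, computing its meet and join tables. The best published bound is $n^{\omega+o(1)}$, where $\omega\le 9/4$ is the exponent of matrix multiplication. We give a deterministic algorithm running in time $O(n^{2.129})$. In terms of $\omega$ alone, the exponent is at most $\omega-(\omega-1)(\omega-2)/(\omega+2)$, so the problem is polynomially easier than matrix multiplication unless $\omega=2$. The main step is a structure theorem: the order matrix of every finite lattice is the product of a sparse matrix and a block diagonal matrix with narrow blocks.

## 1 Introduction

Finite lattices serve as domains in static analysis, as type hierarchies in programming languages, and as concept hierarchies in data analysis. They are often specified by a list of inequalities between their elements. Before using such a specification, one has to check that it *defines a lattice*, and usually to tabulate the two lattice operations.

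The tables have $n^2$ entries, but the fastest known way to obtain them treats the input as an arbitrary directed acyclic graph (DAG) and multiplies $n\times n$ matrices. For arbitrary DAGs this is justified: both transitive closure and all-pairs lowest common ancestors are at least as hard as Boolean matrix multiplication [2]. Lattices, however, are rare among partial orders. There are only $2^{O(n^{3/2})}$ of them on $n$ elements [8]. This leads to the question: *can lattices be recognized, and their operations tabulated, polynomially faster than matrices can be multiplied?*

We show that they can, unless $\omega=2$, in which case both problems have exponent two.

### 1.1 Problem Statement

For vertices $x,y$ of a DAG, write $x\le y$ if there is a path, possibly empty, from $x$ to $y$.

**Definition 1 (Lattice Recognition).** Given a DAG on $n$ vertices, decide whether $\le$ is a lattice order. If it is, output $x\wedge y$ and $x\vee y$ for all vertices $x,y$.

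The input may be a Hasse diagram, a full order relation, or anything in between. We work on a word RAM with words of $\Theta(\log n)$ bits.

**Contribution.** We prove the following theorem.

**Theorem 1.** *Lattice recognition can be solved deterministically*

1. *in time $O(n^{2.129})$, and*
2. *for every $\varepsilon>0$, in time $O(n^{\kappa+\varepsilon})$, where*
$$\kappa=\frac{5\omega-2}{\omega+2}=\omega-\frac{(\omega-1)(\omega-2)}{\omega+2}.$$

The first bound uses the current estimates for rectangular matrix multiplication. The second shows that the gap persists for every possible value $\omega>2$. We do not reach quadratic time.

### 1.2 Related Work

An $O(n^{5/2})$ bound for recognizing lattices goes back to Goralčík, Goralčíková, Koubek and Rödl [5]. Freese, Ježek and Nation [4, Chapter 11] treat the problem for ordered sets with the same bound and ask whether it can be improved.

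An improvement follows from work on lowest common ancestors. Kowaluk and Lingas [9] find all pairs with a unique lowest common ancestor, together with that ancestor, in deterministic time $n^{\omega+o(1)}$. This solves lattice recognition. Mathialagan, Vassilevska Williams and Xu [10] give a randomized algorithm for the same task. Jin and Vassilevska Williams [6] recently obtained time $n^{\omega+o(1)}$ without the uniqueness assumption. With $\omega\le9/4$ [12], all these methods have exponent $2.25$.

We use the block decomposition of Munro, Sandlund and Sinnamon [11], which builds on ideas of Talamo and Vocca [15]. Given the Hasse diagram of a lattice, they construct in time $O(n^2)$ a data structure that tests order in constant time and finds a meet in time $O(n^{3/4})$. Our Lemma 3 is their decomposition, dualized. Lemma 2 extends their representative property, and Lemma 7 is a version of their quadratic preprocessing bound for arbitrary DAGs.

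Factorizations of order matrices also occur in fast zeta transforms. Those results are efficient for lattices with few irreducible elements [3], for semimodular lattices [7], or for orders of small width [13]. The last of these factors the order matrix into a sparse and a block diagonal matrix, using a partition into chains. Our factorization needs no assumption on the lattice.

### 1.3 Overview of the Algorithm

We assign integer weights to the vertices so that the total weight below an element identifies that element. The weight below both $x$ and $y$ then identifies $x\wedge y$. All these totals are the entries of one product $Z^{\mathsf T}DZ$, where $Z$ is the order matrix and $D$ is diagonal (Section 3).

To compute this product, we partition the columns of $Z$ into groups on which its rows have few distinct restrictions. Inside the up-set of an element $g$, the row of $z$ depends only on $z\vee g$, so the block decomposition supplies such groups. Some blocks, however, are too wide to be useful. Our main new step regroups their columns *across* blocks. An ordering argument shows that the new groups still have only $O(n\log^2n)$ distinct rows in total (Section 4).

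This gives a factorization $Z=CF$. We handle the sparse factor $C$ directly and the block diagonal factor $F$ by small rectangular products (Section 5).

## 2 Preliminaries

### 2.1 Orders and Lattices

We write ${\uparrow}x=\{y:x\le y\}$, ${\downarrow}x=\{y:y\le x\}$ and $[x,y]={\uparrow}x\cap{\downarrow}y$. A **down-set** is a set that contains ${\downarrow}x$ whenever it contains $x$. Its complement is an **up-set**. A **lattice** is an order in which any two elements have a greatest lower bound $x\wedge y$ and a least upper bound $x\vee y$. A finite nonempty order is a lattice exactly when it has a greatest element and every pair has a meet.

We fix a topological numbering $\mathrm{id}$ of the vertices by $0,\dots,n-1$. The words *first* and *last* refer to this numbering. Thus the least element of a set, if there is one, is also its first element.

For a statement $P$, let $[P]$ be $1$ if $P$ holds and $0$ otherwise. The **order matrix** is given by $Z[z,x]=[z\le x]$. Logarithms are binary, and we assume $n\ge2$.

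### 2.2 Matrix Multiplication

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb Q$, so that $\omega=\omega(1,1,1)$. Cutting into square matrices gives
$$\omega(1,\mu,\mu)\le 1-\mu+\mu\omega\qquad(0<\mu\le1).\tag{1}$$
For the numerical bound we use the following result.

**Fact 1** ([16, Theorem 1.1]; see also [1, Theorem 1.2]). *If $a\ge b\ge c>ab/(a+b)>0$, then*
$$\omega(a,b,c)\le\frac{a+b+c}{2}+\frac14\left(\frac{ab}{c}+\frac{ac}{b}+\frac{bc}{a}\right).$$

In particular,
$$\omega(1,\mu,\mu)\le1+\mu+\mu^2/4\qquad(0<\mu\le1).\tag{2}$$

For integer matrices with $O(\log n)$-bit entries, these exponents also bound the word RAM time, up to an arbitrarily small $\varepsilon>0$. To see this, clear the denominators in a fixed bilinear algorithm and apply it recursively. The recursion has depth $O(\log n)$, and each level adds $O(1)$ bits to the numbers involved. The accumulated scalar is divided out at the end.

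## 3 Meets from Integer Codes

We first reduce recognition to two matrix products. We will apply this reduction to a relation that is not yet known to be transitive.

In this section, let $\preceq$ be any reflexive relation such that $x\preceq y$ implies $\mathrm{id}(x)\le\mathrm{id}(y)$. Define ${\downarrow}x$ and $Z$ from $\preceq$. For an integer vector $r$, put
$$M_r=Z^{\mathsf T}\operatorname{diag}(r)Z,\qquad\text{so that}\qquad M_r[x,y]=\sum_{z\in{\downarrow}x\cap{\downarrow}y}r(z).$$
The all-ones vector gives $M_{\mathbf 1}[x,y]=|{\downarrow}x\cap{\downarrow}y|$. We define a second vector, from the first vertex to the last, by
$$r(x)=\Big(\mathrm{id}(x)-\sum_{z\in{\downarrow}x\setminus\{x\}}r(z)\Big)\bmod n.\tag{3}$$
This is Möbius inversion modulo $n$. It takes time $O(n^2)$ and ensures that the total weight of ${\downarrow}x$ is congruent to $\mathrm{id}(x)$. Let $c(x,y)$ be the vertex numbered $M_r[x,y]\bmod n$.

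The next lemma combines identification by a weighted sum, as in [10], with verification by counting ancestors, as in [9].

**Lemma 1.** *The relation $\preceq$ is a partial order in which every pair has a meet if and only if the following hold for all $x,y$:*

- **T1.** *If $x\preceq y$, then $M_{\mathbf 1}[x,y]=|{\downarrow}x|$.*
- **T2.** *$c(x,y)\preceq x$, $\ c(x,y)\preceq y$, and $M_{\mathbf 1}[x,y]=|{\downarrow}c(x,y)|$.*

*In that case $c(x,y)=x\wedge y$.*

*Proof.* Condition T1 says that $x\preceq y$ implies ${\downarrow}x\subseteq{\downarrow}y$, which is transitivity. Antisymmetry follows from the numbering. So T1 holds exactly when $\preceq$ is a partial order, and we assume this from now on.

If T2 holds, then ${\downarrow}c(x,y)$ is a subset of ${\downarrow}x\cap{\downarrow}y$ of the same size. The sets are equal, so $c(x,y)$ is the meet. Conversely, if the meet $m$ exists, then ${\downarrow}x\cap{\downarrow}y={\downarrow}m$. Hence $M_r[x,y]\equiv\mathrm{id}(m)\pmod n$, so $c(x,y)=m$ and T2 holds. ∎

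Once the two products are known, all the tests take time $O(n^2)$.

## 4 Factorizing the Order Matrix

Throughout this section, $L$ is a lattice with $n$ elements and its order matrix $Z$ is given.

**Definition 2.** A **$(d,\sigma,N)$-factorization** of $Z$ is an identity $Z=CF$ over the integers, where

- $C$ is an $n\times N$ zero-one matrix with at most $d$ ones in each row;
- $F$ is an $N\times n$ zero-one matrix that, after a permutation of its columns, is block diagonal with rectangular blocks of at most $\sigma$ columns each.

**Theorem 2.** *Let $1\le\tau\le n$ be an integer and let $\sigma=\lceil\sqrt{n\tau}\,\rceil$. Then $Z$ has a $(d,\sigma,N)$-factorization with*
$$d\le 3n/\tau+2\tau\qquad\text{and}\qquad N=O(n\log^2n).$$
*It can be computed in time $O(n^2\log^2n+n^3/\tau^2)$.*

We fix $\tau$ and $\sigma$ for the rest of the section. Note that $\sigma\ge\tau$.

### 4.1 Panels and Blocks

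Most diagonal blocks of $F$ will come from the following configuration.

**Definition 3.** A **panel** is a pair $(I,X)$ of subsets of $L$ for which there is an element $g$ such that $I,X\subseteq{\uparrow}g$ and $[g,x]\subseteq I$ for every $x\in X$. The **representative** $\pi(z)$ of $z\in L$ in the panel is the first element of $I\cap{\uparrow}z$. It is undefined if this set is empty.

**Lemma 2.** *Let $(I,X)$ be a panel, $z\in L$ and $x\in X$. Then $z\le x$ if and only if $\pi(z)$ is defined and $\pi(z)\le x$.*

*Proof.* Suppose $z\le x$. Then $z\vee g\in[g,x]\subseteq I$. Every element of $I\cap{\uparrow}z$ lies above both $z$ and $g$, so $z\vee g$ is the least element of this set. Thus $\pi(z)=z\vee g\le x$. The converse follows from $z\le\pi(z)$. ∎

A panel therefore accounts for all the columns $X$ of $Z$. It needs $|I|$ rows of $F$ and at most one nonzero entry in each row of $C$.

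Our first panels come from the **block decomposition** [11]. Start with $R=L$ and examine the elements from last to first. When examining $h$, if $|{\uparrow}h\cap R|\ge\tau$, make ${\uparrow}h\cap R$ a new block with **header** $h$ and remove it from $R$. Call the blocks $B_1,\dots,B_p$ and their headers $h_1,\dots,h_p$. Let $B_0$ be the final value of $R$. This takes time $O(n^2)$.

**Lemma 3.** *The following hold for all $1\le i\le p$ and $z\in L$.*

1. *$|B_i|\ge\tau$, and $(B_i,B_i)$ is a panel.*
2. *If $z\not\le h_i$, then $|{\uparrow}z\cap B_i|<\tau$.*
3. *$|{\uparrow}z\cap B_0|<\tau$.*

*Proof.* The set $R$ is always the complement of a union of up-sets, so it is a down-set. Hence $[h_i,x]\subseteq B_i$ for every $x\in B_i$. The size bound holds by construction, which proves (1).

For (2), assume that ${\uparrow}z\cap B_i$ is nonempty and put $w=z\vee h_i$. Then $w\in B_i$, $w>h_i$, and ${\uparrow}z\cap B_i={\uparrow}w\cap B_i$. The element $w$ was examined before $h_i$ and did not become a header. At that time $R$ contained $B_i$, so $|{\uparrow}w\cap B_i|<\tau$.

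For (3), if ${\uparrow}z\cap B_0$ is nonempty, then $z\in B_0$. So $z$ did not become a header when it was examined, and at that time $R$ contained $B_0$. ∎

### 4.2 Regrouping the Large Blocks

Call a block $B_i$, $i\ge1$, **small** if $|B_i|\le\sigma$ and **large** otherwise. Small blocks can be used as they are, but large ones do occur.

**Example 1.** In the subspace lattice of a projective plane of order $\ell$, every element other than the bottom has at most $\ell+3$ elements above or equal to it. If $\ell+3<\tau$, the entire lattice is a single block of size $\Theta(\ell^2)$. Stacking copies of this lattice gives many such blocks.

Cutting a large block into narrower pieces does not suffice, since each piece may need most of the block as representatives. We instead form panels that take a few columns from each large block.

Let $\Lambda$ be the set of indices of the large blocks, and let $T$ be their union. Put $k=|\Lambda|$, so that $k\le n/\sigma$. For $x\in B_i$ with $i\in\Lambda$, say that $g$ **sees** $x$ if
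$$g\le x\quad\text{and}\quad g\not\le h_i.$$
By Lemma 3(2), the number of elements of $T$ seen by any one element is at most
$$k\tau\le n\tau/\sigma\le\sigma.\tag{4}$$

We choose a set $H\subseteq L$ greedily. Start with $H=\emptyset$ and $Y=T$, and examine every $g\in L$ once. If $g$ sees at least $\tau$ elements of $Y$, add $g$ to $H$ and remove all the elements it sees from $Y$. This takes time $O(n^2)$. At the end:

- $|H|\le|T|/\tau$;
- $Y$ consists of the elements of $T$ seen by no member of $H$;
- every $z\in L$ sees fewer than $\tau$ elements of $Y$.

We will assign each element of $T\setminus Y$ to a member of $H$ that sees it. By (4), the resulting groups are narrow enough. The difficulty is that one lattice element may now be needed as a representative in many groups. We control this by processing $H$ in a suitable order.

**Definition 4.** For $S\subseteq H$, $w\in L$ and $i\in\Lambda$, let
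$$S(w,i)=\{g\in S: g\le w,\ g\not\le h_i\}.$$
An element $g$ is **critical for $w$ in $S$** if $S(w,i)=\{g\}$ for some $i\in\Lambda$.

The next proof is a deterministic form of backwards analysis [14].

**Lemma 4 (Ordering).** *Let $q=|H|$. The elements of $H$ can be ordered as $g_1,\dots,g_q$ so that the sets*
$$I_t=\{w\in L: g_t\text{ is critical for }w\text{ in }\{g_1,\dots,g_t\}\}$$
*satisfy $|I_t|\le(n\log n)/t$. The order and the sets can be computed in time $O(qnk)$.*

*Proof.* Fix $S$ and $w$, and let $K$ be the set of elements critical for $w$ in $S$. We claim that distinct subsets of $K$ have distinct joins, where the empty join is the bottom of $L$.

Let $A,A'\subseteq K$ and $g\in A\setminus A'$. Choose $i$ with $S(w,i)=\{g\}$. Every member of $A'$ is at most $w$ and differs from $g$, so it is at most $h_i$. Therefore $\bigvee A'\le h_i$. On the other hand, $\bigvee A\not\le h_i$, because $g\not\le h_i$. This proves the claim. It follows that $2^{|K|}\le n$, that is, $|K|\le\log n$.

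Summing over $w$, there are at most $n\log n$ pairs $(g,w)$ with $g$ critical for $w$ in $S$. So every nonempty $S$ has a member that is critical for at most $(n\log n)/|S|$ elements. Start with $S=H$. For $t=q,q-1,\dots,1$, choose such a member as $g_t$ and delete it from $S$. When $g_t$ is chosen, $S=\{g_1,\dots,g_t\}$, which gives the bound on $|I_t|$.

To implement this, keep for each pair $(w,i)$ the size of $S(w,i)$ and the sum of the numbers $\mathrm{id}(g)$ of its members. When the size is one, the sum identifies the member. Initialization takes time $O(qnk)$. In each round, time $O(nk)$ suffices to list the distinct critical elements for every $w$, choose $g_t$, record $I_t$, and update the counters. ∎

Using this order, let $X_t$ be the set of elements of $T$ seen by $g_t$ and by none of $g_1,\dots,g_{t-1}$. These sets are disjoint, and their union is $T\setminus Y$.

**Lemma 5.** *Each $(I_t,X_t)$ is a panel with $|X_t|\le\sigma$. Moreover, $\sum_t|I_t|=O(n\log^2n)$.*

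*Proof.* Both $I_t$ and $X_t$ are contained in ${\uparrow}g_t$. Let $x\in X_t$, let $B_i$ be the block containing $x$, and let $w\in[g_t,x]$. Put $S=\{g_1,\dots,g_t\}$.

Since $g_t$ sees $x$, we have $g_t\not\le h_i$, and so $g_t\in S(w,i)$. If some $g_s$ with $s<t$ belonged to $S(w,i)$, then $g_s\le w\le x$ and $g_s\not\le h_i$. Thus $g_s$ would see $x$, contradicting $x\in X_t$. Hence $S(w,i)=\{g_t\}$ and $w\in I_t$. This shows that $(I_t,X_t)$ is a panel.

The bound on $|X_t|$ is (4). Lemma 4 gives $\sum_t|I_t|\le n\log n\sum_{t\le n}1/t=O(n\log^2n)$. ∎

### 4.3 The Complete Factorization

*Proof of Theorem 2.* We partition the columns of $Z$ into groups of three kinds. Each group receives its own inner indices, which label columns of $C$ and rows of $F$. These rows of $F$ are zero outside the group, so $F$ is block diagonal.

*Panels.* Take the panels $(B_i,B_i)$ of the small blocks, and the panels $(I_t,X_t)$ with $X_t\ne\emptyset$. For each such panel $(I,X)$, the group is $X$. Introduce an index $j_w$ for every $w\in I$, and set
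$$C[z,j_w]=[\pi(z)=w],\qquad F[j_w,x]=[w\le x]\quad(x\in X).$$
By Lemma 2, $CF$ and $Z$ agree on the columns $X$. There are at most $(n-|T|)/\tau+|T|/\tau=n/\tau$ panels. Each contributes at most one nonzero entry to a row of $C$.

*Columns in $Y$.* For $x\in Y\cap B_i$, we have $h_i\le x$, and therefore
$$[z\le x]=[z\le h_i]+[z\text{ sees }x].\tag{5}$$
Cut each set $Y\cap B_i$ into as few groups of size at most $\sigma$ as possible. For a group $Q\subseteq B_i$, introduce an index $j_Q$ and an index $j_x$ for every $x\in Q$. Set
$$C[z,j_Q]=[z\le h_i],\qquad C[z,j_x]=[z\text{ sees }x].$$
Put $F[j_Q,x]=F[j_x,x]=1$ for $x\in Q$, and let the other entries of these rows be zero. By (5), $CF$ and $Z$ agree on $Q$.

The number of these groups is at most $\sum_{i\in\Lambda}\lceil|B_i|/\sigma\rceil\le2n/\sigma$. Every $z$ sees fewer than $\tau$ elements of $Y$. So these groups together contribute at most $2n/\sigma+\tau$ ones to a row of $C$.

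*Columns in $B_0$.* Each $x\in B_0$ forms its own group with one index $j_x$. Set $C[z,j_x]=[z\le x]$ and $F[j_x,x]=1$. By Lemma 3(3), these groups contribute fewer than $\tau$ ones to a row of $C$.

The groups partition $L$, and each has at most $\sigma$ elements. A row of $C$ has at most $n/\tau+2n/\sigma+2\tau\le3n/\tau+2\tau$ ones. The number of indices is $\sum_t|I_t|+O(n)=O(n\log^2n)$.

The blocks, the set $H$ and the sets $X_t$ take time $O(n^2)$. Lemma 4 takes time $O(qnk)=O(n^3/(\tau\sigma))=O(n^3/\tau^2)$. Finally, we find all representatives by scanning each set $I$ once for every $z$. This step and writing out $C$ and $F$ take time $O(nN)$. ∎

## 5 Algorithm and Complexity

Fix a rational $\mu$ with $1/2<\mu\le3/4$, and put
$$\tau=\lceil n^{2\mu-1}\rceil,\qquad e(\mu)=\max\{5-4\mu,\ 1-\mu+\omega(1,\mu,\mu)\}.$$
Then $e(\mu)\ge2$, and the parameters of Theorem 2 become
$$\sigma=\Theta(n^\mu),\qquad d=O(n^{2-2\mu}),\qquad N=O(n\log^2n).\tag{6}$$
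The factorization is computed in time $O(n^{e(\mu)}\log^2n)$.

### 5.1 Multiplying Through the Factorization

**Lemma 6.** *Let $C$ and $F$ have the shapes in Definition 2, with parameters (6). Let $r$ be an integer vector with $O(\log n)$-bit entries. For every $\varepsilon>0$, the matrices $CF$ and $(CF)^{\mathsf T}\operatorname{diag}(r)(CF)$ can be computed in time $O(n^{e(\mu)+\varepsilon})$.*

*Proof.* We first show how to multiply by $F$. Put it in block diagonal form and cut it into $\lceil N/\sigma\rceil$ strips of at most $\sigma$ consecutive rows. In each strip, keep only the columns of the diagonal blocks that meet it.

At most two of those blocks extend outside the strip, and they contribute at most $2\sigma$ columns. The other blocks meet no other strip. The widths of the strips therefore sum to at most $n+2\sigma\lceil N/\sigma\rceil$. Cut each strip into pieces of width at most $\sigma$. This covers all nonzero entries of $F$ by
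$$O\big((N+n)/\sigma\big)=O(n^{1-\mu}\log^2n)$$
disjoint tiles, each of size at most $\sigma\times\sigma$.

Now let $P$ be an integer matrix with $N$ columns, $O(n\log^2n)$ rows and $O(\log n)$-bit entries. The contribution of one tile to $PF$ is obtained from $O(\log^2n)$ products of an $n\times\sigma$ matrix by a $\sigma\times\sigma$ matrix. Hence $PF$ can be computed in time $O(n^{1-\mu+\omega(1,\mu,\mu)+\varepsilon})$. Taking $P=C$ gives $CF$.

Next compute $W=C^{\mathsf T}\operatorname{diag}(r)C$ directly. For every $z$ and every pair $j,j'$ with $C[z,j]=C[z,j']=1$, add $r(z)$ to $W[j,j']$. This takes time
$$O(n^2\log^4n+nd^2)=O(n^{5-4\mu+\varepsilon}).$$
Since $W$ is symmetric, the required matrix is $F^{\mathsf T}WF=(WF)^{\mathsf T}F$. It is obtained by two further multiplications by $F$. ∎

### 5.2 Obtaining the Order Matrix

A general transitive closure algorithm would exceed our time bound. We use a procedure that is fast on every DAG and exact on lattices. Its output will be verified afterwards.

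**Lemma 7.** *Given any DAG, we can compute in time $O(n^2)$ sets $U(z)$ with $z\in U(z)\subseteq{\uparrow}z$. If the DAG defines a lattice, then $U(z)={\uparrow}z$ for all $z$.*

*Proof.* We compute the sets together with a separate block decomposition, with threshold $\rho=\lceil\sqrt n\,\rceil$. Initially $R$ contains all vertices, and we process them from last to first. For every processed vertex $v$ and existing block $B_i$, we store the first element $f(v,i)$ of $U(v)\cap B_i$, if there is one.

Suppose that $B_1,\dots,B_j$ exist when we reach $z$. They contain only processed vertices, so $z\in R$. We perform the following steps, ignoring undefined values.

1. Let $A$ consist of $z$ and the union of the sets $U(v)\cap R$ over all edges $z\to v$ with $v\in R$.
2. For $i=j,\dots,1$, let $w_i$ be the first of the following candidates: the out-neighbours of $z$ in $B_i$, the elements $f(v,i)$ with $v\in A\setminus\{z\}$, and the elements $f(w_{i'},i)$ with $i'>i$.
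3. Set $U(z)=A\cup\bigcup_i(U(w_i)\cap B_i)$.
4. If $|A|\ge\rho$, remove $A$ from $R$ and make it a new block with header $z$. In either case, update $f$.

By induction, every vertex placed in $U(z)$ is reachable from $z$.

*Exactness on lattices.* Assume that $U(v)={\uparrow}v$ for all processed $v$. The existing blocks are then those of the block decomposition, and $R$ is a down-set. A path from $z$ to a vertex of $R$ stays in $R$, so $A={\uparrow}z\cap R$.

If ${\uparrow}z\cap B_i$ is empty, there are no candidates for $w_i$. Otherwise this set has the least element $w=z\vee h_i$. We show by descending induction on $i$ that $w_i=w$. All candidates belong to ${\uparrow}z\cap B_i$, so it suffices to show that $w$ is a candidate.

Let $v\to w$ be the last edge of a path from $z$ to $w$. By minimality of $w$, we have $v\notin B_i$. Also $v\notin B_1\cup\dots\cup B_{i-1}$, since this union is an up-set that does not contain $w$. If $v=z$, then $w$ is an out-neighbour of $z$ and hence a candidate. Otherwise there are two cases.

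- If $v\in A\setminus\{z\}$, put $u=v$.
- If $v\in B_{i'}$ with $i'>i$, put $u=w_{i'}$. By induction, $u\le v$.

In both cases $z\le u\le w$. Thus $w$ is the least element of ${\uparrow}u\cap B_i$, and $f(u,i)=w$ is a candidate. Step 3 therefore gives $U(z)={\uparrow}z$.

*Time.* We store each $U(v)$ as an array of bits. For every processed $v$ still in $R$, we also keep its set $A$ as a list. This list has fewer than $\rho$ entries and contains the current set $U(v)\cap R$.

The vertex $z$ has at most $|A|$ out-neighbours in $R$, so Step 1 takes time $O(n+|A|\rho)$. There are $j\le n/\rho\le\rho$ blocks, so Step 2 takes time $O(n+(|A|+j)j)=O(n+|A|\rho)$. Step 3 and the computation of $f(z,\cdot)$ take time $O(n)$. For a new block $B_i$, computing $f(\cdot,i)$ takes time $O(n|B_i|)$.

Each set $A$ either has fewer than $\rho$ elements or becomes a block. The sizes of these sets thus sum to at most $n\rho+n$. The total time is $O(n^2)$ on every DAG. ∎

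### 5.3 The Final Algorithm

**Algorithm 1** (Lattice recognition).

1. Compute the sets $U(z)$ of Lemma 7. Define $z\preceq x$ by $x\in U(z)$, and let $Z$ be the matrix of $\preceq$.
2. Reject unless $\preceq$ contains every input edge and the last vertex belongs to every $U(z)$.
3. Run the construction of Theorem 2 on $Z$. Reject if it fails to produce matrices $C,F$ with the shapes and within the time guaranteed for lattices.
4. Compute $CF$ by Lemma 6. Reject unless $CF=Z$.
5. Compute $r$ by (3), and compute $M_{\mathbf 1}$ and $M_r$ by Lemma 6.
6. Reject unless T1 and T2 hold. Otherwise accept and output the meet table $c$.

*Proof of Theorem 1.* Suppose that the input defines a lattice. By Lemma 7, $\preceq$ is its order, so Step 2 succeeds. Steps 3 and 4 succeed by Theorem 2. By Lemma 1, the algorithm accepts and outputs the meet table.

Conversely, suppose that the algorithm accepts. Step 4 ensures that the matrices computed in Step 5 really are $M_{\mathbf 1}$ and $M_r$. By Lemma 1, $\preceq$ is a partial order with meet table $c$. It contains all input edges and is contained in the reachability order, so it equals that order. By Step 2 it has a greatest element. Hence it is a lattice.

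The join table is obtained by running the algorithm on the reversed DAG. By Theorem 2 and Lemmas 6 and 7, the total time is $O(n^{e(\mu)+\varepsilon})$ for every $\varepsilon>0$. It remains to choose $\mu$.

For the first bound, (2) gives
$$e(\mu)\le\max\{5-4\mu,\ 2+\mu^2/4\}.$$
The two terms are equal at $\mu=2\sqrt{19}-8$, where their value is $37-8\sqrt{19}=2.1288\ldots$. The rational choice $\mu=0.7178$ gives $e(\mu)<2.1289$.

For the second bound, (1) gives
$$e(\mu)\le\max\{5-4\mu,\ 2+\mu(\omega-2)\}.$$
These terms are equal at $\mu=3/(\omega+2)\in(1/2,3/4]$, where their value is $(5\omega-2)/(\omega+2)$. A sufficiently close rational $\mu$ in this interval completes the proof. ∎

## 6 Conclusion

Lattices can be recognized from an arbitrary DAG, and their operations tabulated, in deterministic time $O(n^{2.129})$. The exponent of the problem is strictly smaller than $\omega$ whenever $\omega>2$. In particular, the Boolean matrix multiplication lower bound for all-pairs lowest common ancestors cannot extend to lattices unless Boolean matrices can also be multiplied in time $O(n^{2.129})$.

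Whether time $n^{2+o(1)}$ is possible remains open. Our method would achieve it if $\omega(1,\tfrac34,\tfrac34)=\tfrac74$, since then $e(3/4)=2$. An unconditional improvement would follow from a version of Theorem 2 with equally sparse $C$ and polynomially narrower blocks in $F$.
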